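\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\F{\widetilde F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[The range of the Finsler--Laplacian]{The Finsler--Laplace operator: its range, sharp eigenvalue bounds and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper treats two problems about the Finsler--Laplace operator $\Delta^F$ of Barthelm\'e's thesis \cite{B12}. We first determine which operators are of the form $\Delta^F$, proving a conjecture of the thesis in every dimension, and find the optimal upper bounds for the eigenvalues on surfaces. We then study the relation between the bottom of the spectrum and the entropy in negative curvature.

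Manifolds are connected, orientable, without boundary and of dimension $n\ge2$. Finsler metrics are smooth and strongly convex. The \emph{reversibility} of $F$ is $\sup F(-v)/F(v)$, and $\Omega^F$ is the Holmes--Thompson volume.

\subsection*{Which operators are Finsler--Laplacians?}

A Riemannian metric $g$ and a smooth function $w>0$ define the weighted Laplacian $\Delta_{g,w}=w^{-1}\operatorname{div}_g(w\nabla\,\cdot\,)$. By \cite[Theorem 1]{B12},
\[
\Delta^F=\Delta_{g_F,a_F},
\]
where $g_F$ is dual to the symbol and $\Omega^F=a_F\vol_{g_F}$. Barthelm\'e conjectured that, conversely, every weighted Laplacian is a Finsler--Laplacian, and asked in \cite{B13} which pairs of a metric and a volume occur. The thesis treats surfaces by means of Randers metrics, but see Remark \ref{rem:randers}. Let $\omega_n$ be the volume of the Euclidean unit ball, and let
\[
s_n=\frac{n^{n/2}(n+1)^{(n+1)/2}}{n!\,\omega_n},\qquad c_n=\frac{2^n}{\omega_n}
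\]
be the volume ratios of the simplex and of the cube.

\begin{thmintro}\label{thm:range}
Let $(M,g)$ be a Riemannian manifold.
\begin{enumerate}
\item[(i)] The operator $\Delta_{g,w}$ is a Finsler--Laplacian if and only if $\inf w>0$. In particular, on a closed manifold every weighted Laplacian is one.
\item[(ii)] One always has $a_F\ge1$, with equality exactly where $F$ is Riemannian. Given a smooth function $a>1$, there is a Finsler metric with $(g_F,a_F)=(g,a)$, unless $M$ is closed, $\chi(M)\ne0$ and $\min a\ge s_n$. In that case there is none.
\end{enumerate}
\end{thmintro}

\begin{thmintro}\label{thm:rev}
Reversible metrics satisfy $a_F<c_n$. Conversely, let $M$ be parallelizable or a surface (this covers all $n\le 3$), and let $1<a<c_n$ be smooth. Then $(g,a)$ comes from a reversible metric, unless $M$ is a closed surface, $\chi(M)\neq0$ and $\min a\ge2\sqrt3/\pi$. In that case it does not.

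Hence, if such an $M$ is closed, $\Delta_{g,w}$ comes from a reversible metric if and only if $\max w<c_n\min w$.
\end{thmintro}

The starting point is that the symbol is the ellipsoid which Lutwak, Yang and Zhang \cite{LYZ} attach to the dual unit ball. The pointwise inequalities for $a_F$ are theirs, and the upper ones rest on Ball's theorem \cite{Ball}. What we add is the construction of the metrics and the topological obstructions.

\subsection*{Eigenvalues of surfaces}

The Katok--Ziller spheres of \cite[Theorem 3]{B12} have $\lambda_1\vol=8\pi$, which is Hersch's Riemannian maximum \cite{He}, and the thesis asks whether this is still the maximum for Finsler metrics. Barthelm\'e and Colbois \cite{BC} showed that there is no bound in general. For reversibility at most $\rho$ they obtained one, with a non-explicit constant. We find the best constant.

Let $\Lambda_k(\Sigma)$ be the supremum of $\lambda_k\vol$ over the Riemannian metrics on $\Sigma$. Let $A(\rho)$ be the supremum of $a_F$ over the Minkowski norms on $\R^2$ of reversibility at most $\rho$.

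\begin{thmintro}\label{thm:hersch}
On a closed surface $\Sigma$, for every $k\ge1$, the supremum of $\lambda_k(F)\vol(F)$ over the metrics of reversibility at most $\rho$ equals $A(\rho)\Lambda_k(\Sigma)$. Moreover
\[
A(1)=\frac4\pi,\qquad \frac{(1+\rho)^2}{\pi\rho}\le A(\rho)\le\rho+\frac1\rho,
\]
and for $\rho=1$ the supremum is not attained.
\end{thmintro}

Since $\Lambda_k(\mathbb S^2)=8\pi k$ \cite{KNPP}, reversible spheres satisfy the sharp inequality $\lambda_k\vol<32k$.

\subsection*{Negative curvature and entropy}

Let $M$ be closed and $F$ of negative flag curvature. Write $h$ for the topological entropy and $\lambda_1(\F)$ for the bottom of the spectrum on the universal cover. Theorem 5 of \cite{B12} states that $4\lambda_1(\F)\le nh^2$, whether or not $F$ is reversible, and the thesis asks if $n$ can be replaced by $1$. Non-reversible examples with $4\lambda_1(\F)>h^2$ are given in \cite{B17}. We answer the question for reversible metrics.

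\begin{thmintro}\label{thm:reventropy}
On every closed hyperbolic manifold there are reversible Finsler metrics of negative flag curvature, arbitrarily $C^\infty$-close to the hyperbolic metric, with $4\lambda_1(\F)>h^2$.
\end{thmintro}

Without reversibility, it turns out that no constant works at all.

\begin{thmintro}\label{thm:nobound}
On every closed hyperbolic surface there are Finsler metrics of negative flag curvature with $\lambda_1(\F)$ arbitrarily large, whose geodesic flows are smoothly conjugate to the hyperbolic one. In particular $h=1$.
\end{thmintro}

So \cite[Theorem 5]{B12} needs a correction. Its proof bounds the absolute value of the derivative of the distance function along geodesics by $1$, which uses reversibility. The general inequality is $4\lambda_1(\F)\le n\rho h^2$ (Remark \ref{rem:corrected}).

As in \cite{B17}, we raise the spectrum by adding an exact form to the metric. A large exact form can destroy the sign of the curvature, and most of the work lies in restoring it.

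\begin{thmintro}\label{thm:approx}
Let $(\Sigma,g)$ be a closed hyperbolic surface and $f$ a smooth function with $|df|<1$. Then $\sqrt g+df$ is a uniform limit of Finsler metrics of negative flag curvature whose geodesic flows are smoothly conjugate to that of $g$.
\end{thmintro}

\subsection*{Structure of this paper}
Section \ref{sec:symbol} describes the symbol in terms of convex bodies. Theorems \ref{thm:range} and \ref{thm:rev} are proved in Section \ref{sec:range}, Theorem \ref{thm:hersch} in Section \ref{sec:surfaces} and Theorem \ref{thm:reventropy} in Section \ref{sec:rev}. Section \ref{sec:neg} contains the proofs of Theorems \ref{thm:approx} and \ref{thm:nobound}.

\section{The symbol and the dual unit ball}\label{sec:symbol}

Fix $x\in M$ and linear coordinates on $T_xM$. The dual unit ball $K=\{F^*\le1\}$ has support function $F$. Let $|K|$ be its volume and $S_K$ its surface area measure. We refer to \cite{Sch} for convex geometry.

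By \cite[Sections 1.2, 1.3 and 1.5]{B12}, $\Omega^F=|K|\,dx/\omega_n$ (the thesis carries a harmless factor $(n-1)!$), and the normalized co-angle is the cone probability measure of $\partial K$. We write $\E$ for the average over this measure. If $u$ is the Euclidean outer unit normal at $\xi\in\partial K$, then $u$ has law $F\,dS_K/(n|K|)$, and the $F$-unit vector dual to $\xi$ is $v=u/F(u)$. So the symbol \cite[Section 2.1]{B12} and the density are
\begin{equation}\label{eq:symbol}
\sigma(p,p)=n\,\E[p(v)^2]=\frac1{|K|}\int\frac{p(u)^2}{F(u)}\,dS_K(u),\qquad
a_F=a(K):=\frac{|K|\sqrt{\det\sigma}}{\omega_n}.
\end{equation}
Thus $\{\sigma\le1\}$ is the ellipsoid $\Gamma_{-2}K$ of \cite{LYZ}.

By a \emph{body} we mean a compact convex set with $0$ in its interior. The formulas \eqref{eq:symbol} make sense for every body, and are continuous in $K$ because $S_K$ is weakly continuous. The symbol is equivariant, and $a$ is invariant, under linear isomorphisms. In particular:
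\begin{itemize}
\item[$(*)$] by composing $F$ with an automorphism of the bundle $TM$, we can turn $g_F$ into any given Riemannian metric without changing $a_F$ or the reversibility.
\end{itemize}

\begin{lem}\label{lem:compare}
We have $\sigma(p,p)\le nF^*(p)F^*(-p)$. If the reversibility is at most $\rho$, then $(n\rho)^{-1}F^2\le g_F\le n\rho^2F^2$.
\end{lem}

\begin{proof}
As $\int u\,dS_K=0$, we have $\E[v]=0$. Averaging the inequality $(F^*(p)-p(v))(F^*(-p)+p(v))\ge0$ gives the first claim, and the lower bound on $g_F$ follows by duality. For $w\in T_xM$, the divergence theorem for the field $\xi\mapsto\xi(w)p$ on $K$ gives $p(w)=n\E[p(v)\xi(w)]$. Hence $p(w)^2\le\sigma(p,p)\,n\rho^2F(w)^2$, which is the upper bound.
\end{proof}

\begin{rem}\label{rem:corrected}
The distance $d$ from a point of the universal cover has a differential of $F^*$-norm at most $1$, hence of squared $\sigma$-norm at most $n\rho$. The test functions $e^{-sd}$, $s>h/2$, of \cite[Section 4.2]{B12} then give $4\lambda_1(\F)\le n\rho h^2$.
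\end{rem}

Let $JK$ be the John ellipsoid, that is, the ellipsoid of largest volume inside $K$. It is unique, so it depends continuously on $K$. Ball \cite{Ball} proved that $|K|\le s_n|JK|$, and that $|K|\le c_n|JK|$ if $K=-K$.

\begin{lem}\label{lem:a}
\begin{enumerate}
\item If $E\subset K$ is an ellipsoid centered at $0$, then $a(K)\le|K|/|E|$. The inequality is strict if $K\ne E$ is smooth and strongly convex.
\item The function $z\mapsto a(K-z)^2$ is convex on the interior of $K$. If $K$ is a polytope, it tends to $+\infty$ at the boundary.
\item Centered parallelotopes have $a=c_n$, and simplices have $a\ge s_n$.
\item A plane body $K=\sum_{i=1}^3[-p_i,p_i]$ has $a(K)\ge2\sqrt3/\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $E$ to be the unit ball. Then $F\ge1$ on the sphere, so
\[
|K|\tr\sigma=\int F^{-1}dS_K\le\int F\,dS_K=n|K|,
\]
and $\det\sigma\le1$. If $S_K$ has full support, equality forces $F=1$.

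(2) Expanding the determinant, we find that $a(K-z)^2$ is a constant times
\[
\int\det(u_1,\dots,u_n)^2\prod_{i=1}^n\frac{dS_K(u_i)}{F(u_i)-z(u_i)}.
\]
The integrand is log-convex in $z$. For a polytope the integral is a finite sum over facet normals. Each normal belongs to a basis of normals, so some term blows up when $z$ approaches a facet.

(3) For the cube and the regular simplex circumscribed about the unit ball, $\sigma$ is scalar by symmetry, and $\tr\sigma=n$ as in (1). So $a$ equals $c_n$, respectively $s_n$. By (2) and symmetry, translating the simplex cannot decrease $a$.

(4) By continuity, assume the $p_i$ pairwise independent. For $\{i,j,k\}=\{1,2,3\}$ put $A_i=|\det(p_j,p_k)|$. Then $|K|\sigma=4\sum_i p_i^\perp\otimes p_i^\perp/(A_j+A_k)$, and
\[
\pi^2a^2=\det(|K|\sigma)=16\Big(1-\frac{2A_1A_2A_3}{(A_1+A_2)(A_2+A_3)(A_3+A_1)}\Big)\ge12. \qedhere
\]
\end{proof}

\section{Prescribing the Laplacian}\label{sec:range}

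\subsection{Lowering the density}

We deform a norm by the equation $\partial_tF_t^2=g_{F_t}$. The next lemma is an infinitesimal form of Firey's $L_2$ Brunn--Minkowski inequality \cite{Fi}.

\begin{lem}\label{lem:monotone}
Let $F$ be a Minkowski norm and $F_s^2=F^2+sg_F$. Then $\frac d{ds}a_{F_s}\le0$ at $s=0$, with strict inequality unless $F$ is Euclidean.
\end{lem}

\begin{proof}
Choose coordinates in which $g_F$ is the standard metric, and put $V(s)=|K_s|$. On the unit sphere, $\dot F=1/(2F)$ and $\ddot F=-1/(4F^3)$. For all $s$ we get $V'=\int\dot F\,dS_{K_s}=\frac12V\tr\sigma_s$. At $s=0$ this gives $V'/V=n/2$ and
\[
(\log a)'=\frac{V'}V+\frac12(\tr\sigma_s)'=\frac n2+\frac{V''}V-\frac{n^2}4.
\]
In terms of mixed volumes,
\[
V''=\int\ddot F\,dS_K+n(n-1)V(\dot F,\dot F,F,\dots,F).
\]
Minkowski's quadratic inequality bounds the last mixed volume by $(V'/n)^2/V=V/4$. It applies to the smooth function $\dot F$, since it is unchanged when a multiple of $F$ is added to $\dot F$. Therefore
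\[
(\log a)'\le\frac n4\big(1-\E[F(u)^{-4}]\big).
\]
Now $\E[F(u)^{-2}]=\tr\sigma/n=1$. So the right side is $-n/4$ times the variance of $F(u)^{-2}$, which vanishes only if $F$ is Euclidean.
\end{proof}

\begin{prop}\label{prop:lower}
We have $a_F\ge1$, with equality exactly where $F$ is Riemannian. Let $a>1$ be smooth, and suppose that there is a continuous field of bodies $K_x\subset T^*_xM$ with $a(K_x)>a(x)$. Then, for every $g$, there is a Finsler metric with $(g_F,a_F)=(g,a)$. It can be taken reversible if the $K_x$ are symmetric.
\end{prop}

\begin{proof}
Start from any Finsler metric $F$ and write $F_t^2=F^2+Q_t$. At each point, $\partial_tQ_t=g_{F_t}$, $Q_0=0$, is an ordinary differential equation in the space of quadratic forms, and it depends smoothly on the point. The form $Q_t$ increases. So $F_t$ remains strongly convex, and its reversibility is at most that of $F$.

By Lemma \ref{lem:compare} there is $C=C(x)$ with $e^{t/C}F^2\le F_t^2\le e^{Ct}F^2$. Hence the solution exists for all $t\ge0$, and $F_t^2/Q_t\to1$ uniformly on $T_xM\smallsetminus\{0\}$. By continuity and linear invariance, $a_{F_t}(x)\to1$. Together with Lemma \ref{lem:monotone}, this proves the first claim.

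Now let $K_x$ be given. Locally, approximate its support function by Minkowski norms $F_i$ that are constant in charts, and put $F^2=\sum\chi_iF_i^2$ for a partition of unity $(\chi_i)$. If the approximations are fine enough, $F$ is a Finsler metric with $a_F>a$. By Lemma \ref{lem:monotone}, there is a unique $t(x)>0$ with $a_{F_{t(x)}}(x)=a(x)$, and the $t$-derivative is negative there. So $t(x)$ is smooth, and $F_{t(x)}$ is a Finsler metric with density $a$. We conclude by $(*)$. Every step preserves reversibility.
\end{proof}

\subsection{General metrics}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We begin with the obstruction in (ii). Let $M$ be closed with $\chi(M)\neq0$, and let $K_x$ be the dual balls of $F$. The center of $JK_x$ is a continuous $1$-form, so it vanishes at some $x$. By Lemma \ref{lem:a}(1), either $a_F(x)=1$ or $a_F(x)<|K_x|/|JK_x|\le s_n$. Thus $\min a_F<s_n$.

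For existence, we build a field to which Proposition \ref{prop:lower} applies. If $M$ is open or $\chi(M)=0$, take a nowhere vanishing $1$-form $\theta$. Otherwise, choose $x_0$ with $a(x_0)<s_n$ and a continuous $1$-form $\theta$ vanishing only at $x_0$.

Let $P_x=\sum\chi_i(x)T_i$ be the Minkowski combination, by a partition of unity, of simplices that are constant in charts and contain $0$ in their interior. This is a continuous field of polytopes. We arrange that $P_x$ is a simplex and $a(x)<s_n$ on a neighborhood $W$ of $x_0$.

Where $\theta_x\ne0$, consider the $t>0$ for which $t\theta_x$ is interior to $P_x$ and
\[
a(P_x-t\theta_x)>\max\{a(x),a(P_x)\}.
\]
By Lemma \ref{lem:a}(2) they form a non-empty interval, and the condition is open in $(x,t)$. A partition of unity gives a continuous choice $t(x)$. If $\theta$ has no zero, take $K_x=P_x-t(x)\theta_x$. Otherwise, first multiply $t$ by a cut-off function equal to $0$ near $x_0$ and to $1$ outside $W$. On $W$ the body $K_x$ is a simplex, so $a(K_x)\ge s_n>a(x)$ there as well. This proves (ii).

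For (i), note that $\Delta_{g,w}=\Delta^F$ means that $g=g_F$ and $a_F=cw$ for a constant $c>0$. As $a_F\ge1$, this forces $\inf w>0$. Conversely, if $\inf w>0$, choose $c$ with $1<c\inf w<s_n$ and apply (ii).
\end{proof}

\begin{rem}\label{rem:randers}
Contrary to a statement in \cite[Section 3.1]{B12}, smooth Randers metrics do not suffice on closed surfaces with $\chi\ne0$. For $F=\sqrt{g_0}+\theta$ and $b=\sqrt{1-|\theta|^2}$, the formulas of that section give $a_F=2/(\sqrt b\,(1+b))$. The form $\theta$ must vanish somewhere, so its zeros are the global minima of $w$. If $w$ has a single, non-degenerate, global minimum, then $\theta$ has a single, non-degenerate, zero. This gives $\chi=\pm1$, which is impossible.
\end{rem}

\subsection{Reversible metrics}

\begin{lem}\label{lem:hexagon}
On a closed surface $M$ with $\chi(M)\ne0$, every continuous field of symmetric bodies contains one with $|K_x|\le\frac{2\sqrt3}\pi|JK_x|$.
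\end{lem}

\begin{proof}
The ellipses $JK_x$ and the orientation make $T^*M$ a Hermitian line bundle. By John's theorem, the contact set $\partial K_x\cap\partial JK_x$ carries probability measures $\mu$ with $\int p^{\otimes2}d\mu=0$, where tensor powers are complex. The corresponding integrals $\int p^{\otimes4}d\mu$ form a compact convex set $Z_x$, and $x\mapsto Z_x$ has closed graph.

Suppose that no $Z_x$ contains $0$. Separation and a partition of unity give a continuous section of $(T^*M)^{\otimes4}$ whose scalar product with $Z_x$ is positive for each $x$. It has no zero, which contradicts $4\chi(M)\ne0$. So at some $x$ the contact set carries a probability measure with $\int e^{2i\theta}d\mu=\int e^{4i\theta}d\mu=0$.

At this point every closed arc of length $\pi/3$ meets the contact set. Otherwise, after a rotation, $\cos2\theta<1/2$ on that set. The function
\[
(2\cos2\theta-1)(1+\cos2\theta)=\cos2\theta+\cos4\theta
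\]
is then non-positive on it and has integral zero. This forces $\cos2\theta=-1$ almost everywhere, a contradiction.

Finally, the sector of $K_x$ over a gap of length $\ell\le\pi/3$ has area at most $\tan(\ell/2)\le\sqrt3\,\ell/\pi$. Over the contact set the area per unit angle is $1/2<\sqrt3/\pi$. Hence $|K_x|\le2\sqrt3$, while $|JK_x|=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
The necessary conditions follow from Lemma \ref{lem:a}(1), together with Ball's theorem and Lemma \ref{lem:hexagon}. If $M$ is parallelizable, apply Proposition \ref{prop:lower} to a field of cubes. Open surfaces and tori are parallelizable. There remains a closed surface with $a<2\sqrt3/\pi$ on some disc $W$.

Embed $M$ in $\R^3$. By Hopf's degree theorem, the Gauss map is homotopic to a map $\nu$ equal to $(0,0,1)$ outside $W$, and $T^*M\cong\nu^*T\mathbb S^2$. Let $K_x$ be the orthogonal projection of $[-1,1]^3$ to $\nu(x)^\perp$. By Lemma \ref{lem:a}, $a(K_x)=c_2$ outside $W$ and $a(K_x)\ge2\sqrt3/\pi$ on $W$. So Proposition \ref{prop:lower} applies.

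For the last assertion, rescale $w$ so that its minimum is slightly larger than $1$.
\end{proof}

\section{Sharp eigenvalue bounds on surfaces}\label{sec:surfaces}

\begin{proof}[Proof of Theorem \ref{thm:hersch}]
The Riemannian metric $\hat g=a_Fg_F$ has volume $\Omega^F$. By conformal invariance of the Dirichlet integrand, the Rayleigh quotient of $F$ is
\[
\int a_F|du|^2_{\hat g}\vol_{\hat g}\Big/\int u^2\vol_{\hat g}.
\]
The Min-Max principle gives $\lambda_k(F)\vol(F)\le(\max a_F)\Lambda_k(\Sigma)$. This is the upper bound. By Theorem \ref{thm:rev}, $A(1)=4/\pi$, and $\max a_F<4/\pi$ when $F$ is reversible.

Conversely, fix $\hat g$ and a point $x_0$. Trivialize $T\Sigma$ outside $x_0$ and put there a constant norm of reversibility at most $\rho$ with $a\ge A(\rho)-1/j$. Interpolate its square with $\hat g$ in the disc of radius $1/j$ about $x_0$. By $(*)$ we obtain metrics $F_j$ of reversibility at most $\rho$, with $a_{F_j}g_{F_j}=\hat g$, and with $a_{F_j}\to A(\rho)$ locally uniformly outside $x_0$.

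As $1\le a_{F_j}\le A(\rho)$, the first $k+1$ orthonormal eigenfunctions of $F_j$ are bounded in $H^1$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to an orthonormal family, and $\lambda_k(F_j)$ converges. By lower semicontinuity, every $u$ in the span of the limits satisfies $A(\rho)\int|du|^2\le\lim\lambda_k(F_j)\int u^2$. Hence $\lim\lambda_k(F_j)\ge A(\rho)\lambda_k(\hat g)$.

It remains to estimate $A(\rho)$. The square $[-1,\rho]^2$ has $a=(1+\rho)^2/(\pi\rho)$. Averaging its support function over small rotations, and adding a small Euclidean norm, does not increase the reversibility. This gives the lower bound. For the upper bound take $\sigma$ standard. By Lemma \ref{lem:compare}, the radii $r_\pm$ of $K$ in two opposite directions satisfy $r_+r_-\le2$. So $r_+^2+r_-^2\le2(\rho+1/\rho)$, and $|K|\le\pi(\rho+1/\rho)$.
\end{proof}

\section{Reversible metrics with $4\lambda_1>h^2$}\label{sec:rev}

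We perturb the dual norm by a rapidly oscillating coboundary. Both $\lambda_1$ and $h$ are then stationary to first order, and we compare the second order terms.

\begin{proof}[Proof of Theorem \ref{thm:reventropy}]
Identify $TM$ with $T^*M$ by the hyperbolic metric. Let $X$ be the geodesic field on the unit bundle $SM$. Write $\nabla^v$ for the gradient along the fibers and $\langle\cdot\rangle$ for the average over a fiber.

\textbf{The perturbation.}
Given $p\in S_xM$, take a $1$-form equal to $p$ at $x$ whose covariant derivative at $x$ is the identity. View it as an odd function $\vartheta$ on $SM$. At a unit vector orthogonal to $p$ we have $X\vartheta=1$ and $\nabla^v\vartheta=p$. By compactness, there are finitely many odd functions $\vartheta_j$ and even cut-off functions $\chi_j$ such that $\nabla^v\vartheta_j\neq0$ on the support of $\chi_j$, and
\begin{equation}\label{eq:nondeg}
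\sum_j\big\langle(\chi_j\,X\vartheta_j\;p\cdot\nabla^v\vartheta_j)^2\big\rangle>0\quad\text{for all }p\in SM.
\end{equation}
Multiplying the $\vartheta_j$ by rapidly increasing constants, we also get $\nabla^v(\vartheta_i\pm\vartheta_j)\ne0$ on the support of $\chi_i\chi_j$ for $i\neq j$. Fix a large integer $m$, and for $k\to\infty$ put
\[
w=\frac1k\sum_j\chi_j\sin(k\vartheta_j),\qquad u=-Xw,\qquad\eps=k^{-m},
\]
\[
F^*(p)=|p|\big(1+\eps u(p/|p|)\big).
\]
The function $u$ is even, and $\eps u\to0$ in $C^{m-1}$. So for large $k$, $F$ is a reversible Finsler metric of negative flag curvature. Note that $dw$ and $u$ are $O(1)$, and $du=O(k)$.

\textbf{The spectrum.}
The density of $\Omega^F$ is $V=\langle(1+\eps u)^{-n}\rangle$. For $|p|=1$, formula \eqref{eq:symbol} reads
\[
V\sigma(p,p)=n\Big\langle(1+\eps u)^{-n}\big((1+\eps u)\,p\cdot\xi+\eps\,p\cdot\nabla^vu\big)^2\Big\rangle,
\]
with $\xi$ running over $S_xM$. By non-stationary phase, the coefficients of $\eps$ in these two expressions decay faster than any power of $k$. For the same reason, $k^{-2}\langle(p\cdot\nabla^vu)^2\rangle$ converges uniformly to half the sum in \eqref{eq:nondeg}. Therefore $V=1+O(\eps^2)$ and
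\[
V\sigma(p,p)=1+n\eps^2\langle(p\cdot\nabla^vu)^2\rangle+O(\eps^2k).
\]
Comparing Rayleigh quotients, we get $4\lambda_1(\F)\ge(n-1)^2(1+c\eps^2k^2)$ with $c>0$ independent of $k$.

\textbf{The entropy.}
Let $b$ be a Busemann function of $\mathbb H^n$ and $\psi=w(\nabla b)$. Then $\psi$ and $d\psi$ are $O(1)$, uniformly in $b$, and $d\psi(\nabla b)=-u(\nabla b)$. With $u$ evaluated at $\nabla b$, we obtain
\[
F^*(db+\eps\,d\psi)=\big(1-\eps u+O(\eps^2)\big)\big(1+\eps u+O(\eps^2k)\big)\le1+C\eps^2k.
\]
Given $x$ and $y$, choose $b$ with $b(y)-b(x)=d_{\mathbb H^n}(x,y)$. Integrating along an $F$-geodesic gives $d_{\mathbb H^n}\le(1+C\eps^2k)\,d_{\F}+O(1)$. In negative curvature $h$ is the volume entropy \cite{Eg}, so $h\le(n-1)(1+C\eps^2k)$. For large $k$ the theorem follows.
\end{proof}

\section{Negative curvature with a large spectral gap}\label{sec:neg}

To prove Theorem \ref{thm:approx}, we keep the contact form and its flow fixed and move the vertical direction by contactomorphisms. The method is a form of the convex integration of Nash and Gromov \cite{Gr}. Here the fast variable is supplied by the geodesic flow itself.

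\subsection{Curvature and the vertical direction}

Let $N$ be the unit tangent bundle of $(\Sigma,g)$, with contact form $\alpha$, geodesic field $X$, flow $\phi^t$ and Liouville probability measure $dy$. The horocycle fields $U$ and $S$ span $\ker\alpha$. We normalize them so that $U+S$ is vertical and
\[
[X,U]=-U,\qquad[X,S]=S,\qquad[U,S]=X.
\]
Thus $d\phi^tU=e^tU$ and $d\phi^tS=e^{-t}S$. We say that the line field $\R(U+rS)$ has \emph{slope} $r$. The substitution $(\alpha,X,U,S)\to(-\alpha,-X,S,U)$ preserves these relations, so the lemmas below also hold with time reversed.

Let $H$ be smooth, positive and $1$-homogeneous on $T^*\Sigma\smallsetminus0$, and let $\lambda$ be the Liouville form. A \emph{marking} of $H$ is a diffeomorphism $\Psi$ from the homogenized cotangent bundle to $N$ such that $\Psi^*\alpha=\lambda/H$. It conjugates the Hamiltonian flow of $H$ to $\phi^t$. Its slope is that of the image of the vertical direction. If $\psi$ is a diffeomorphism of $N$ with $\psi^*\alpha=e^q\alpha$, then $\psi\circ\Psi$ is a marking of $e^{-q\circ\Psi}H$.

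For a positive function $m$, put $\nu_m=2+X\log m$. The next lemma is the expression of curvature as a Schwarzian derivative; compare \cite{AD}.

\begin{lem}\label{lem:curv}
Suppose that a marking of $H$ has slope $r$, and that $m=(X+2)r>0$. Then $H$ is dual to a Finsler metric, with flag curvature $\frac12X\nu_m-\frac14\nu_m^2$.
\end{lem}

\begin{proof}
We have $[X,U+rS]=-(U+rS)+mS$, which is not vertical. So the projection $\partial_pH$ of $X$ to $\Sigma$ has non-zero derivative along each curve $\{H=1\}\subset T^*_x\Sigma$. This star-shaped curve therefore has nowhere vanishing curvature, and it is strongly convex.

Let $k$ be the flag curvature. By Cartan's structure equations \cite[Section 1.1]{B12}, the unit vertical field $Y$ satisfies $[X,[X,Y]]=-kY$. Write $d\phi^{-t}Y(\phi^tz)=J(t)(U+\tau(t)S)$, where $\tau(t)=e^{2t}r(\phi^tz)$. Both $J$ and $J\tau$ solve $y''+ky=0$, so $J^2\tau'$ is constant. Hence $J$ is proportional to $(e^{2t}m(\phi^tz))^{-1/2}$, and $k=-J''/J$ has the stated value.
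\end{proof}

\subsection{Corrugation}

Write $(z,y)$ for points of $N\times N$. A subscript on a vector field indicates the variable on which it acts, and $Z=X_z+X_y$. Let $C^3_Z$ be the space of functions with continuous $Z$-derivatives of orders $0$ to $3$, and $\|\cdot\|_3$ the corresponding sup norm. On $N$ the same symbol refers to $X$-derivatives. Integration in $y$ turns $Z$ into $X$.

\begin{lem}\label{lem:corrugation}
Let $r$ be smooth, let $R\in C^3_Z$ satisfy $\int R(z,y)\,dy=r(z)$, and let $\delta>0$. There are $T>0$ and a diffeomorphism $\psi$ of $N$, with $\psi^*\alpha=e^q\alpha$ and $|q|<\delta$, that sends the line field of slope $r$ to one whose slope $r'$ satisfies
\[
\|r'-R(\,\cdot\,,\phi^T\cdot)\|_3<\delta.
\]
\end{lem}

\begin{proof}
\textbf{A primitive.}
We first find a smooth $B$ with $\|r+U_y^2B-R\|_3<\delta/2$. Smooth functions are dense in $C_Z^3$: mollify along the flow, then approximate uniformly the function under the convolution. After subtracting the mean in $y$, we may thus assume that $P=R-r$ is smooth, with $\int P\,dy=0$.

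Let $u^s$ be the flow of $U$ and $\chi$ an even bump function of integral $1$. Put
\[
P_L(z,y)=\int\chi(s)P(z,u^{Ls}y)\,ds.
\]
By Taylor's formula in $s$, $P-P_L=U_y^2B$ with $B$ smooth. The horocycle flow is uniquely ergodic \cite{Fu}, so $P_L\to0$ uniformly as $L\to\infty$. Since $\phi^tu^s=u^{e^ts}\phi^t$, each $Z^jP_L$ is a finite sum of averages of the same kind, of the functions $Z^iP$ against kernels independent of $L$. These functions have mean zero in $y$. So $\|P_L\|_3\to0$, as required.

\textbf{The contactomorphism.}
For a function $I$ on $N$, the field $W=IX+(SI)U-(UI)S$ satisfies $L_W\alpha=(XI)\alpha$ and
\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[W,U]&=-(I+USI)U+(U^2I)S,\\
[W,S]&=-(S^2I)U+(I+SUI)S.
\end{aligned}
\end{equation}
Put $\eps=e^{-T}$, $\iota(z)=(z,\phi^Tz)$ and $I=-\eps^2B\circ\iota$. Let $\psi$ be the time-one map of $W$. As $XI=O(\eps^2)$, we have $q=O(\eps^2)$.

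The embedding $\iota$ sends $X$, $U$, $S$ to
\[
Z,\qquad U_\eps=U_z+\eps^{-1}U_y,\qquad S_\eps=S_z+\eps S_y.
\]
So it sends $W$ to the field $W_\eps$ defined on all of $N\times N$ by the same formula, with $-\eps^2B$ in place of $I$. This field is a polynomial in $\eps$ with smooth coefficients, and $W_0=0$. Likewise, the matrix of \eqref{eq:brackets} is $C_\eps\circ\iota$, where $C_\eps$ is a polynomial in $\eps$ with smooth coefficients, $C_0U=-(U_y^2B)S$ and $C_0S=0$.

In the frame $(U,S)$, the differential of $\psi$ is obtained by solving $\dot D=-C_\eps D$ along the flow of $W_\eps$. By smooth dependence on parameters, $r'=R_\eps\circ\iota$ for a function $R_\eps(z,y)$ that is smooth in $(\eps,z,y)$ up to $\eps=0$, with $R_0=r+U_y^2B$. Finally $X^j(R_\eps\circ\iota)=(Z^jR_\eps)\circ\iota$, so it suffices to take $T$ large.
\end{proof}

\subsection{Increasing functions as averages}

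For $G>0$ on $N\times N$, put $\nu_G=2+Z\log G$.

\begin{prop}\label{prop:average}
Let $m>0$ be smooth on $N$, with $\nu_m>0$. There is a positive $G\in C^3_Z$ such that
\[
\int G(z,y)\,dy=m(z),\qquad\nu_G>0,\qquad Z\nu_G<\tfrac12\nu_G^2.
\]
\end{prop}

The idea is that the increasing function $e^{2t}m(\phi^tz)$ is an average of functions that grow by rare and very large steps. We first construct the steps. Fix $c>0$. If $\Theta$ is a positive probability density, we now write $\E$ for integration against $\Theta\,dy$, and we set
\[
s_y(t)=e^{ct}\,\Theta(\phi^ty)/\Theta(y)\qquad(t\le0).
\]
By invariance of $dy$, $\E[s(t)]=e^{ct}$.

\begin{lem}\label{lem:steps}
There are positive probability densities $\Theta$ on $N$, with continuous $X$-derivatives of all orders, such that $v=c+X\log\Theta$ satisfies $v>0$ and $Xv\le v^2/4$, and for which
\[
\mathcal D=\int_{-\infty}^0\E\big[s(t)(1-s(t))\big]\,dt
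\]
is arbitrarily small.
\end{lem}

\begin{proof}
For a function $b$ lying between two positive constants, put
\[
j_b(y)=\int_0^\infty te^{-ct/4}b(\phi^ty)\,dt,
\]
and let $\Theta$ be proportional to $j_b^{-4}$. Along an orbit, $J(t)=e^{-ct/4}j_b(\phi^ty)$ is decreasing and convex, with $J''=e^{-ct/4}b(\phi^ty)$. For smooth $b$, this gives the two conditions on $v=-4J'/J$. It remains to make $\mathcal D$ small. The construction makes sense for any flow preserving a probability measure, and the integrand of $\mathcal D$ is always at most $e^{ct}$.

Consider first the translation flow on $\R/L\mathbb Z$. Let $J$ be the piecewise affine function with nodes $J(iL)=e^{-ciL/4}$, $i\in\mathbb Z$. The corresponding density is proportional to $e^{-cy}J(y)^{-4}$ on $[0,L)$. On $[0,7L/8]$ we have $J\ge1/8$, and the integral over $[7L/8,L]$ is $O(Le^{-cL/8})$. So as $L\to\infty$, $\Theta$ tends to $ce^{-cy}$ in $L^1(0,\infty)$. For fixed $y>0$, the ratio $s_y(t)=(J(y)/J(y+t))^4$ tends to $1$ if $y+t>0$, and to $0$ if $y+t<0$. Hence $\mathcal D\to0$.

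Fix a large $L$. Mollify $J$ and add a small multiple of $e^{-ct/4}$. Then $b_0=e^{ct/4}J''$ is smooth, positive and $L$-periodic, and $\mathcal D$ is still small.

We transfer this to $N$ by the Rokhlin lemma for aperiodic flows \cite{Lind}: for every $k$ there is a measurable flow tower of height $kL$ and measure larger than $1-1/k$. Let $b$ be $b_0$ of the height on the tower, and $b_0(0)$ elsewhere. For each $t$, the joint law of $(j_b,j_b\circ\phi^t)$ converges as $k\to\infty$ to the one on the circle. So $\mathcal D$ converges too. Finally, approximate $b$ in $L^1$ by smooth functions with the same bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Choose $\kappa\in(0,2)$ so small that, with $c=2-\kappa$, the function $\mu=(X+c)m/c$ is positive. Put $\ell=\log\mu$, and fix $\eta\in(0,1)$ with
\[
\eta\,(\max\ell-\min\ell)\le1/100,\qquad\eta\,|X\ell|\le\kappa/100.
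\]
Take $\Theta$ from Lemma \ref{lem:steps}. Each $s_y$ is the distribution function of a probability measure on $(-\infty,0]$, and so is $s_y^\eta$. Define
\[
\bar\ell(z,y)=\int_{-\infty}^0\ell(\phi^tz)\,d(s_y^\eta)(t),\qquad G_0=\Theta(y)e^{\bar\ell},\qquad m_0(z)=\int G_0\,dy.
\]

We have $Z\bar\ell=\eta v(\ell-\bar\ell)$, where $v=v(y)$ and $\ell=\ell(z)$. In particular $G_0\in C^3_Z$, and
\begin{align*}
\nu_{G_0}&=\kappa+v\big(1+\eta(\ell-\bar\ell)\big)\ge\kappa+0.99\,v,\\
Z\nu_{G_0}&=(Xv)\big(1+\eta(\ell-\bar\ell)\big)+\eta vX\ell-\eta^2v^2(\ell-\bar\ell)\le0.27\,v^2+0.01\,\kappa v.
\end{align*}
Hence, whichever $\Theta$ is used,
\begin{equation}\label{eq:margin}
\nu_{G_0}\ge\kappa,\qquad Z\nu_{G_0}\le\tfrac13\nu_{G_0}^2.
\end{equation}

\begin{claim}
As $\mathcal D\to0$, we have $\|m_0-m\|_3\to0$.
\end{claim}

Let $t_y$ be defined by $s_y(t_y)=1/2$. For $0<\beta\le1$,
\[
|s_y(t)^\beta-\mathbf 1_{t>t_y}|\le\big(2s_y(t)(1-s_y(t))\big)^\beta.
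\]
By Jensen's inequality, the expectation of the right side is at most $(2\E[s(1-s)])^\beta\le2e^{c\beta t}$. So by dominated convergence, the left side tends to $0$ in $L^1(\Theta\,dy\,dt)$. Integrate by parts in $t$, once with $\beta=\eta$ and once with $\beta=1$. Uniformly in $z$, this gives
\[
\E\big|\bar\ell-\ell(\phi^{t_y}z)\big|\to0,\qquad
\E\Big|\int\mu(\phi^tz)\,ds_y(t)-\mu(\phi^{t_y}z)\Big|\to0.
\]
On the other hand,
\[
\E\int\mu(\phi^tz)\,ds_y(t)=\int_{-\infty}^0\mu(\phi^tz)\,ce^{ct}dt=m(z).
\]
So $m_0=\E[e^{\bar\ell}]$ tends uniformly to $m$. Since $|X_z^i\bar\ell|\le\max|X^i\ell|$, each $X^im_0$ is bounded independently of $\Theta$. Interpolation along the orbits proves the claim.

Now put $G=G_0\,m/m_0$. It has mean $m$. By the claim, $\nu_G-\nu_{G_0}$ and its $Z$-derivative tend uniformly to $0$. So \eqref{eq:margin} gives the two inequalities once $\mathcal D$ is small.
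\end{proof}

\subsection{Restoring negative curvature}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
View $f$ as a function on $N$. The Hilbert form of $F=\sqrt g+df$ is $\alpha+df$. It is the pull-back of $\alpha$ by $z\mapsto\phi^{f(z)}z$, which is a diffeomorphism because $1+Xf>0$. Composing this map with the inverse Legendre transform gives a marking of $F^*$. Its slope satisfies $r(\phi^{f(z)}z)=e^{-2f(z)}$. Thus $r>0$, and at the same point $\nu_r=2/(1+Xf(z))>0$.

Apply Proposition \ref{prop:average} to $m=r$, and then Lemma \ref{lem:corrugation} to $R=G$ with $\delta$ small. By compactness, the new slope $r_1$ satisfies
\[
r_1>0,\qquad\nu_{r_1}>0,\qquad X\nu_{r_1}<\nu_{r_1}^2.
\]

Now reverse time, and mark the reversed objects with a bar, so that $\bar X=-X$. The same line field has slope $\bar r_1=1/r_1$. Put $m=(\bar X+2)\bar r_1$. Then
\[
m=\frac{\nu_{r_1}}{r_1}>0,\qquad(\bar X+2)m=\frac{\nu_{r_1}^2-X\nu_{r_1}}{r_1}>0.
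\]
So Proposition \ref{prop:average} applies to $m$ and the reversed flow, and gives a function $G$. Let
\[
R(z,y)=\int_{-\infty}^0e^{2t}G(\bar\phi^tz,\bar\phi^ty)\,dt.
\]
Then $R$ has mean $\bar r_1$ and $(\bar Z+2)R=G$. A second use of Lemma \ref{lem:corrugation} gives a slope $\bar r_2$ for which $m_2=(\bar X+2)\bar r_2$ is as close as we like to $G(\,\cdot\,,\bar\phi^T\cdot)$, together with two derivatives along the flow. Hence $m_2>0$ and $\bar X\bar\nu_{m_2}<\frac12\bar\nu_{m_2}^2$.

We have obtained a marking of a function $H$ with $|\log(H/F^*)|<2\delta$. By Lemma \ref{lem:curv}, $H$ is dual to a Finsler metric of negative flag curvature.
\end{proof}

\subsection{The bottom of the spectrum}

\begin{proof}[Proof of Theorem \ref{thm:nobound}]
By \eqref{eq:symbol}, the symbol and the volume are continuous under uniform convergence of $F$, and therefore so is $\lambda_1(\F)$. In view of Theorem \ref{thm:approx}, it is enough to find metrics $F_k=\sqrt g+df_k$ with $\lambda_1(\F_k)\to\infty$.

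Let $f$ be the distance to a point $o\in\Sigma$. By mollifying and rescaling, we get smooth $f_k$ with $|df_k|<1$ such that $df_k\to df$ locally uniformly away from $o$ and its cut locus. Put $b_k=\sqrt{1-|df_k|^2}$. By \cite[Section 3.1]{B12}, $\Omega^{F_k}=\vol_g$, and the symbol has eigenvalues $2/(b_k(1+b_k))$ along $df_k$ and $2/(1+b_k)$ across it. So
\begin{equation}\label{eq:randers}
\sigma_k(p,p)\ge|p|^2+(b_k^{-1}-1)(p\cdot df_k)^2.
\end{equation}

Let $P\subset\mathbb H^2$ be the Dirichlet polygon centered at a lift of $o$. For each side pairing $\gamma$, let $D_\gamma$ be the interior of $P\cup\gamma P$.

\begin{claim}
There are $\eps_k\to0$ such that $\int_{D_\gamma}u^2\le\eps_k\int_{D_\gamma}\sigma_k(du,du)$ for every $u\in H^1(D_\gamma)$ of mean zero.
\end{claim}

If not, along a subsequence there are $u_k$ of mean zero, of norm $1$ and of bounded energy. By \eqref{eq:randers} and Rellich's theorem, they have a weak $H^1$ limit $u$ of mean zero and norm $1$. Since $b_k\to0$ locally uniformly on an open set of full measure, $du\cdot df=0$ almost everywhere. So on each of the two polygons, $u$ depends only on the polar angle at the center. Such a function has finite Dirichlet integral only if it is constant. The two constants agree because $u\in H^1(D_\gamma)$. So $u=0$, a contradiction. This proves the claim.

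Let $u$ be smooth with compact support in $\mathbb H^2$, and let $\Gamma=\pi_1(\Sigma)$. Apply the claim to $u$ minus its mean on every translate of every $D_\gamma$, and sum. With $C$ depending only on $P$, we get
\[
\int_P\sum_\gamma\sum_{\gamma'\in\Gamma}|u(\gamma'\gamma x)-u(\gamma'x)|^2dx\le C\eps_k\int_{\mathbb H^2}\sigma_k(du,du).
\]
The side pairings generate $\Gamma$, which is not amenable. So the integrand on the left is at least $c\sum_{\gamma'}u(\gamma'x)^2$ for some $c>0$ depending only on these generators. Hence $\lambda_1(\F_k)\ge c/(C\eps_k)\to\infty$.
\end{proof}

\section{Some open questions}

For reversible metrics of negative flag curvature, the supremum of $4\lambda_1(\F)/h^2$ lies in $(1,n]$. We have not determined it. We also do not know whether Theorem \ref{thm:nobound} holds for $n\ge3$, where the slope becomes a matrix.

Theorem \ref{thm:range} describes all Finsler--Laplacians, but it does not decide which densities $a$ that take the value $1$ somewhere are exactly of the form $a_F$. For reversible metrics on non-parallelizable manifolds of dimension at least $4$, Proposition \ref{prop:lower} leaves a topological problem about continuous fields of symmetric bodies, which we have not solved.

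\end{document}
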